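# The multipartite Kühn–Osthus theorem with a constant error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a graph with chromatic number $r\ge3$. We determine, up to an additive constant, the partite minimum degree that forces an $H$-factor in a balanced $r$-partite graph. For general $H$, the best previous result had an error term $o(n)$. We also prove a multipartite Shokoufandeh–Zhao theorem, on tilings that miss only a bounded number of vertices. Both results extend to hosts with any fixed number $q\ge r$ of parts.

## 1. Introduction

An *$H$-tiling* is a family of vertex-disjoint copies of $H$. It is an *$H$-factor* if it covers every vertex. Throughout, $H$ has $h$ vertices and chromatic number $r\ge3$.

Let $\sigma h$ be the smallest size of a colour class in a proper $r$-colouring of $H$, and put $\chi_{cr}(H)=(r-1)/(1-\sigma)$. Let $\gcd(H)$ be the greatest common divisor of all differences between two class sizes in a proper $r$-colouring, with $\gcd(H)=\infty$ if all these differences vanish. Put
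$$\chi^*(H)=\begin{cases}\chi_{cr}(H)&\text{if }\gcd(H)=1,\\ r&\text{otherwise.}\end{cases}$$

Kühn and Osthus [10], extending Komlós, Sárközy and Szemerédi [8], proved that the minimum degree threshold for an $H$-factor in an $n$-vertex graph is $(1-1/\chi^*(H))n+O(1)$. Shokoufandeh and Zhao [15] proved that minimum degree $(1-1/\chi_{cr}(H))n$ gives an $H$-tiling missing $O(1)$ vertices.

For a multipartite graph $G$ with all parts of size $n$, let $\delta^*(G)$ be the least number of neighbours that a vertex has in a part other than its own.

### Previous results

* **Two parts.** Exact thresholds for complete bipartite tiles are due to Zhao [16], Hladký and Schacht [5], and Czygrinow and DeBiasio [2]. Bush and Zhao [1] handled every bipartite tile up to an additive constant, and raised the $r$-partite problem.
* **Cliques.** Keevash and Mycroft [7] found the exact threshold for $K_r$ when $n$ is large.
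* **Three parts.** Hogenson, Martin and Zhao [6] proved that $\delta^*(G)\ge 2n/3+2h-1$ forces a $K_{h,h,h}$-factor when $n$ is large and $h\mid n$.
* **General $H$.** Martin and Skokan [13] proved that $\delta^*(G)\ge(1-1/r+o(1))n$ forces an $H$-factor in an $r$-partite graph when $h\mid n$. Martin, Mycroft and Skokan [12] improved this to $(1-1/\chi^*(H)+o(1))n$. They also showed that $\delta^*(G)\ge(1-1/\chi_{cr}(H))n$ gives a tiling missing $o(n)$ vertices.

To my knowledge, a constant error term was not known even for $K_{2,2,2,2}$ or $K_{1,2,2}$.

### New results

Fix $q\ge r$. If $q=r$, call $n$ *admissible* when the complete $r$-partite graph with parts of size $n$ has an $H$-factor. If $q>r$, call $n$ admissible when $h\mid qn$. Admissibility is necessary for an $H$-factor, and every multiple of $h$ is admissible.

**Theorem 1.** *There is $C=C(H,q)$ such that, for every admissible $n$, every $q$-partite graph $G$ with parts of size $n$ and*
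$$\delta^*(G)\ge\Big(1-\frac1{\chi^*(H)}\Big)n+C$$
*has an $H$-factor.*

**Theorem 2.** *There is $C=C(H,q)$ such that every $q$-partite graph $G$ with parts of size $n$ and $\delta^*(G)\ge(1-1/\chi_{cr}(H))n$ has an $H$-tiling missing at most $C$ vertices.*

Theorem 1 is best possible up to the value of $C$ (Section 8), and $C$ cannot in general be omitted [6]. Our proof does not give an explicit value of $C$.

### Method

We extend the extremal-case argument of Czygrinow and DeBiasio [2], which builds on [5, 16]. There the host splits into pieces of slightly wrong sizes. Each vertex either clings to one piece or can be placed in any piece. If a piece is too large, the degree condition supplies disjoint stars whose centres can be moved out of it. A few crossing tiles repair divisibility.

For $r\ge3$ the pieces are the rows of a row decomposition in the sense of [7]. A row may host several colour classes of each tile, and then stars no longer suffice. The main new ingredient is Lemma 7. It shows that if such a row cannot be split further, then it has many cliques that can play the role of the stars, and that their centres can be chosen to repair divisibility.

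We also use an equality case of the linear programming argument of [12], and lattice-based absorption [4, 11, 14].

## 2. Tools and a reduction

We use Hall's theorem, Farkas' lemma, and the following standard facts.

**Supersaturation** [3]. Fix positive integers $z_1,\dots,z_m$. Let $\mathcal E$ be a family of $\Omega(n^m)$ ordered $m$-tuples from a set of size $O(n)$. Then there are $\Omega(n^{z_1+\dots+z_m})$ choices of disjoint sets $Z_t$ with $|Z_t|=z_t$ and $Z_1\times\dots\times Z_m\subseteq\mathcal E$.

**Regularity, degree form** (see [9]). Fix $\varepsilon,d>0$, and let a large $N$-vertex graph be partitioned into boundedly many parts. There is a partition into an exceptional set of size at most $\varepsilon N$ and boundedly many equal *clusters*, each inside a given part, with the following property. After deleting at most $(d+\varepsilon)N$ edges at each vertex, the clusters are independent, and each pair of clusters is either empty or $\varepsilon$-regular of density at least $d$. The nonempty pairs form the *reduced graph*.

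If $\varepsilon$ is small in terms of $d,\xi,r$, then subsets of relative size at least $\xi$ of the clusters of an $r$-clique in the reduced graph span $\Omega(N^r)$ copies of $K_r$.

**Removal** (see [9]). Suppose a graph on $O(n)$ vertices has $o(n^m)$ copies of a fixed $m$-vertex graph whose vertices lie in prescribed sets. Then all these copies can be destroyed by deleting $o(n^2)$ edges.

We treat three cases together.

* **(A)** $a=1/r$ and $k=rh$.
* **(B)** $a=\sigma<1/r$, $k=(r-1)h$ and $\gcd(H)=1$.
* **(C)** $a=\sigma<1/r$ and $k=(r-1)h$.

In each case put
$$b=\frac{1-a}{r-1}\ge a,\qquad c_1=\dots=c_{r-1}=b,\qquad c_r=a.$$
Let $F$ be the complete $r$-partite graph with class sizes $c_1k,\dots,c_rk$. It has $k$ vertices and has an $H$-factor. To see this in (A), cyclically shift the colours of a colouring of $H$. In (B) and (C), fix a class of size $\sigma h$ and shift the others.

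Call the parts $V_1,\dots,V_q$ of $G$ *columns*, and write $V=V(G)$. The terms *non-edge* and *non-neighbour* always refer to vertices in different columns.

**Proposition 3.** *There is $C$ with the following property. Suppose $k\mid n$ and every vertex has at most $bn-C$ non-neighbours in each other column. Then $G$ has an $H$-factor in cases (A) and (B), and an $H$-tiling missing at most $C$ vertices in case (C).*

*Proof of Theorem 1 from Proposition 3.* Use (B) if $\gcd(H)=1$ and (A) otherwise, so that $b=1/\chi^*(H)$.

Place the colour classes of an $r$-colouring of $H$ in distinct columns. If $q>r$, also allow one vertex to be moved to an unused column. Let $\mathcal Z\subseteq\mathbb Z^q$ be the set of vectors of column counts obtained in this way.

Any $r-1$ vertices have at least $an$ common neighbours in each column that they avoid. Also, $n$ is large when $C$ is large. By supersaturation, each $z\in\mathcal Z$ is therefore realised by a copy of $H$ in $G$ avoiding any given bounded set.

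The lattice generated by $\mathcal Z$ contains $h\mathbf 1$, by cyclic shifts. It also contains $n\mathbf 1$. For $q=r$ this follows from admissibility. For $q>r$ the lattice contains all differences of unit vectors, and hence every integer vector whose sum is divisible by $h$.

Let $n_0$ be the residue of $n$ modulo $k$. Then $n_0\mathbf 1$ is an integer combination of $\mathcal Z$. Adding a bounded multiple of $k\sum_{z\in\mathcal Z}z$ makes all coefficients nonnegative, and by symmetry this sum is a multiple of $k\mathbf 1$. So $G$ has an $H$-tiling with exactly $n_1=O(1)$ vertices in each column, where $n_1\equiv n\pmod k$. Delete it and apply Proposition 3. ∎

*Proof of Theorem 2 from Proposition 3.* Use (A) if $\sigma=1/r$ and (C) otherwise. With $C$ from Proposition 3, choose $m$ with $C/b\le m<C/b+k$ and $k\mid n+m$. Add $m$ vertices to each column, joined to everything in the other columns. Since $bn\le b(n+m)-C$, Proposition 3 applies. Discard the copies of $H$ that contain new vertices. ∎

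**Convention.** Sections 3–7 prove Proposition 3 by contradiction. Take a sequence of counterexamples with $C\to\infty$, and hence $n\to\infty$. Asymptotic notation refers to this sequence and is uniform over vertices. Implicit constants may depend on the sequence but not on its term. In particular, $C$ eventually exceeds every such constant. We pass to subsequences freely and consider only sufficiently late terms.

## 3. Rows, cells and the lattice

Call the elements of $[r]$ *slots*. A *row decomposition* consists of a partition of $[r]$ into consecutive nonempty intervals $I_1,\dots,I_s$ and a partition of $V$ into *rows* $X^1,\dots,X^s$, such that:

* each *block* $X^i_j=X^i\cap V_j$ has size $(\mu_i+o(1))n$, where $\mu_i=\sum_{t\in I_i}c_t$;
* there are $o(n^2)$ non-edges between different rows.

There is always one with $s=1$. Choose a subsequence and a row decomposition with $s$ as large as possible.

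Put $p_i=|I_i|$, and let $i(t)$ be the row with $t\in I_{i(t)}$. Row $i$ is *full* if $\mu_i=p_ib$. In (A) all rows are full. In (B) and (C) all rows except row $s$ are full.

A *split* of row $i$ is a set $Y\subseteq X^i$ such that:

* for some integer $1\le m<p_i$, we have $|Y\cap V_j|=(mb+o(1))n$ for all $j$;
* there are $o(n^2)$ non-edges between $Y$ and $X^i\setminus Y$.

By the maximality of $s$, **no row has a split along any subsequence.**

A *proper clique* is a clique $(v_1,\dots,v_r)$ with $v_t\in X^{i(t)}$ for all $t$. Its *shape* is the injection $\pi:[r]\to[q]$ with $v_t\in V_{\pi(t)}$. A *proper tile* of shape $\pi$ is a copy of $F$ whose $t$-th class lies in $X^{i(t)}_{\pi(t)}$ for all $t$.

A subgraph of $G$ is *tidy* if it omits $o(n)$ vertices and, within it, each vertex has at most $(b+o(1))n$ non-neighbours in each other column and $o(n)$ non-neighbours outside its row. After deleting any $o(n^2)$ edges from $G$, we can obtain a tidy subgraph by deleting $o(n)$ vertices.

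Since $\mu_i-(p_i-1)b\ge a$, tidy graphs have the following greedy property.

> **(G)** Fix a shape, and suppose some slots have been filled with pairwise adjacent vertices of the appropriate blocks. Then any further slot can be filled in at least $(a-o(1))n$ ways.

For a constant $\beta>0$, call two vertices $u,v$ of the same block *twins* if there are at least $\beta n^{k-1}$ sets $S$ such that both $S\cup\{u\}$ and $S\cup\{v\}$ span proper tiles. Call these sets *connectors*.

**Lemma 4.** *For some $\beta>0$ there are a set $V^*$ inducing a tidy subgraph and a partition $\mathcal P$ of $V^*$ into a constant number of* cells *such that the following hold. Each cell has size $\Omega(n)$ and lies in one block. Any two vertices of a cell are joined by $\Omega(n^3)$ paths of length four in the twin graph.*

*Proof.* Start with an induced tidy subgraph. Fix a vertex $v$ and a slot $t$ of its row. By (G), there are $\Omega(n^{r-1})$ proper cliques with $v_t=v$, and in each of them $v$ can be replaced by $\Omega(n)$ vertices of its block. So $\Omega(n)$ vertices $u$ can each replace $v$ in $\Omega(n^{r-1})$ of these cliques.

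For such a vertex $u$, (G) gives $\Omega(n^r)$ proper cliques in which both $u$ and $v$ can replace $v_t$. Supersaturation then gives $\Omega(n^{k-1})$ connectors. Hence, for small $\beta$, the twin graph has minimum degree $\Omega(n)$.

Apply regularity to the twin graph, with small constants $\varepsilon\ll d$. Every vertex $v$ has at least $d|Z|$ twins in some cluster $Z=Z(v)$. Every cluster $Z$ has a neighbour $Z'$ in the reduced graph. If $Z(u)=Z(v)=Z$, then all but $2\varepsilon|Z'|$ vertices of $Z'$ have $\Omega(n)$ common twins with each of $u$ and $v$. This gives the required paths.

Take the fibres of $v\mapsto Z(v)$ as cells. Along a subsequence, their number and their blocks are fixed, and each has size $o(n)$ or $\Omega(n)$. Delete the small ones. ∎

For $U\subseteq V^*$, let $\operatorname{ind}(U)\in\mathbb Z^{\mathcal P}$ record the sizes of its intersections with the cells. For $U\subseteq V$, let $\operatorname{bl}(U)$ record the sizes of its intersections with the blocks. We also write $\operatorname{bl}$ for the linear map on $\mathbb R^{\mathcal P}$ that sums the coordinates in each block. The unit vectors of cells and blocks are $e_P$ and $e^i_j$.

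Pass to a subsequence on which both of the following hold.

* Each vector is the index vector of either $o(n^k)$ or $\Omega(n^k)$ proper tiles in $V^*$. In the second case, call the vector and these tiles *robust*.
* Each tuple of cells $(P_1,\dots,P_r)$ contains either $o(n^r)$ or $\Omega(n^r)$ proper cliques. In the second case, call it a *pattern*.

All but $o(n^k)$ proper tiles are robust. For each pattern, $k\sum_tc_te_{P_t}$ is robust by supersaturation.

Let $L$ be the lattice generated by the robust vectors. Let $L_0$ be the lattice generated by the vectors $k\sum_tc_te^{i(t)}_{\pi(t)}$ over all shapes $\pi$. By (G), every shape occurs in a pattern, so $\operatorname{bl}(L)=L_0$.

Let $\mathcal N$ be the real orthogonal complement of $L_0$. We view its elements as functions on $V$ that are constant on blocks.

## 4. Consequences of having no split

For a function $g$ on vertices and a proper clique $K=(v_1,\dots,v_r)$, put $g(K)=\sum_tc_tg(v_t)$. Thus $\varphi(K)=0$ for every $\varphi\in\mathcal N$.

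**Lemma 5.** *Along some subsequence, let $G'$ be tidy and let $g:V(G')\to\mathbb R$ be uniformly bounded. Suppose that $g(K)\ge0$ for every proper clique $K$ of $G'$, and that $\sum_vg(v)\le o(n)$. Then, along a further subsequence, there is a fixed $\varphi\in\mathcal N$ with*
$$\sum_v|g(v)-\varphi(v)|=o(n),\qquad g(v)\ge\varphi(v)-o(1)\ \text{ for all }v\in V(G').$$

*Proof.* List each block $X^i_j$ of $G'$ in nondecreasing order of $g$. Cut it into consecutive segments $Z_{t,j}$, for $t\in I_i$, of sizes $(c_t+o(1))n$.

By tidiness there is an integer $\theta=o(n)$ with the following property. Let $t$ be the $\ell$-th slot of row $i$. Then any set of fewer than $r$ vertices outside column $j$, at most $\ell-1$ of them in row $i$, has a common neighbour among the first $(\ell-1)bn+\theta$ vertices of $X^i_j$.

Along a subsequence, the value of $g$ at position $(\ell-1)bn+\theta$ converges. Call the limit $m(t,j)$. Filling the slots in increasing order gives, for every shape $\pi$, a proper clique with $g(v_t)\le m(t,\pi(t))+o(1)$ for all $t$. Hence
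$$\sum_tc_t\,m(t,\pi(t))\ge0.\tag{1}$$
Averaging over $\pi$ gives $\sum_{t,j}c_t\,m(t,j)\ge0$.

All but $o(n)$ vertices of $Z_{t,j}$ satisfy $g\ge m(t,j)-o(1)$. Therefore
$$o(n)\ge\sum_vg(v)=n\sum_{t,j}c_t\,m(t,j)+\sum_{t,j}\sum_{v\in Z_{t,j}}|g(v)-m(t,j)|+o(n).$$
So equality holds in (1) for every $\pi$, and the last double sum is $o(n)$. After setting aside $o(n)$ vertices, we have $g=m(t,j)+o(1)$ uniformly on $Z_{t,j}$.

We claim that $m(t,j)$ depends only on $i(t)$ and $j$. Suppose this fails in row $i$. Take the least $t$ such that $t,t+1\in I_i$ and $m(t,j)<m(t+1,j)$ for some $j$. Call every such column $j$ *tight*.

Let $t$ be the $\ell$-th slot of the row. For each column $l$, let $Y_l$ be the union of the segments $Z_{t',l}$ of this row with $m(t',l)=m(t,l)$. Then $|Y_l|=(\ell b+o(1))n$ if $l$ is tight, and $|Y_l|\ge(\ell b+a-o(1))n$ otherwise. Put $Y=\bigcup_lY_l$.

Let $j$ be tight. Then no $K_{\ell+1}$ in $Y$ meets column $j$. Otherwise, place such a clique in the first $\ell+1$ slots of the row, with its column-$j$ vertex in slot $t+1$, and fill the remaining slots as above. By equality in (1) and the minimality of $t$, the resulting clique satisfies
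$$g(K)\le c_{t+1}\big(m(t,j)-m(t+1,j)\big)+o(1)<0,$$
which is impossible.

Every $y\in Y_l$ with $l\ne j$ extends greedily to a $K_\ell$ in $Y$ avoiding column $j$. The non-neighbourhoods of its $\ell$ vertices must cover $Y_j$. So $y$ has $(b+o(1))n$ non-neighbours in $Y_j$, and only $o(n)$ in $X^i_j\setminus Y_j$.

Double counting the non-edges between $Y_l$ and $Y_j$ gives $|Y_l|\le|Y_j|+o(n)$, so $l$ is tight. Thus all columns are tight, and $Y$ is a split. This contradiction proves the claim.

Define $\varphi=m(t,j)$ on $X^{i(t)}_j$. Equality in (1) says that $\varphi\in\mathcal N$, and the first conclusion follows.

Finally, by (G), any $v\in V(G')$ lies in a proper clique $K$ whose other vertices were not set aside. If $v$ occupies slot $t$, then $0\le g(K)=c_t(g(v)-\varphi(v))+o(1)$. ∎

**Corollary 6.** *We have $\operatorname{span}L=\{x\in\mathbb R^{\mathcal P}:\operatorname{bl}(x)\in\operatorname{span}L_0\}$.*

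*Proof.* The inclusion $\subseteq$ is clear. For the converse, it suffices to show that every $g\in L^\perp$, viewed as a function on $V^*$, agrees with a member of $\mathcal N$.

By removal, there is a tidy subgraph of $G[V^*]$ in which every proper clique lies in a pattern, and so has $g(K)=0$. Apply Lemma 5 to whichever of $g$ and $-g$ has nonpositive sum along a subsequence. Since cells have size $\Omega(n)$, the result follows. ∎

The lattice $L$ has finite index in $\mathbb Z^{\mathcal P}\cap\operatorname{span}L$. Fix a positive integer $M$ such that
$$Mx\in L\quad\text{for all }x\in\mathbb Z^{\mathcal P}\cap\operatorname{span}L.\tag{2}$$
By Corollary 6, this applies to $e_P-e_{P'}$ whenever $P$ and $P'$ lie in the same block. Call two cells of the same block *equivalent* if $e_P-e_{P'}\in L$.

**Lemma 7.** *Let row $i$ be full, let $p=p_i$, and let $P\subseteq X^i_j$ be a cell. Let $Q$ be the union of the cells equivalent to $P$.*

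1. *If $p\ne2$, then $Q=X^i_j\cap V^*$.*
2. *If $2\le p<r$, then $G[X^i\cap V^*]$ has $\Omega(n^{p+1})$ copies of $K_{p+1}$ meeting $Q$.*

*Proof.* Put $Q'=(X^i_j\cap V^*)\setminus Q$. This set is empty or has size $\Omega(n)$. A *diamond* consists of $u\in Q$, $u'\in Q'$, and a $K_{p-1}$ in row $i$ all of whose vertices are adjacent to both.

There are $o(n^{p+1})$ diamonds. Otherwise, along a subsequence, there are $\Omega(n^{p+1})$ with $u$ and $u'$ in fixed cells. Extend them greedily through the other rows and apply supersaturation. This gives $\Omega(n^{k+1})$ pairs of proper tiles of the form $T$ and $T-u+u'$. In some pair both tiles are robust, so the two cells are equivalent, a contradiction.

For $p=1$, every pair $u,u'$ is a diamond, so $Q'=\emptyset$.

Now let $p\ge2$ and suppose the lemma fails. By removal, pass to a tidy subgraph of $G[V^*]$ with no diamond. If part 2 fails, then along a subsequence we can also ensure that no $K_{p+1}$ in row $i$ meets $Q$. We work inside row $i$ of this subgraph and write $X_l$ for its blocks, so that $|X_l|=(pb+o(1))n$. We will find a split.

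**Case 1: $Q'\ne\emptyset$.** Here either $p\ge3$, or $p=2$ and no triangle meets $Q$.

Let $u\in Q$, $u'\in Q'$ and $l\ne j$. Greedily choose a $(p-2)$-clique $K$ in $N(u)\cap N(u')$ avoiding column $l$. If $p\ge3$, it may contain any prescribed common neighbour of $u$ and $u'$ outside column $l$. As there is no diamond, the non-neighbourhoods of the $p$ vertices of $K\cup\{u,u'\}$ cover $X_l$. Consequently:

> $(*)$ Each of these $p$ vertices has $(b+o(1))n$ non-neighbours in $X_l$, and any two of them have $o(n)$ common non-neighbours there.

For $y\in X_l$, let $d(y)$ and $d'(y)$ count its non-neighbours in $Q$ and $Q'$. By $(*)$, we have $\sum_yd(y)d'(y)=o(n^3)$. Put
$$Y_l=\{y\in X_l:d(y)\ge d'(y)\},\qquad Y'_l=X_l\setminus Y_l.$$
By Cauchy–Schwarz, there are $o(n^2)$ non-edges between $Y_l$ and $Q'$, and between $Y'_l$ and $Q$.

Thus almost all of the $(b+o(1))n|Q|$ non-edges from $Q$ to $X_l$ end in $Y_l$. This gives $|Y_l|\ge|Q|-o(n)$. Likewise $|Y'_l|\ge|Q'|-o(n)$. Both are therefore equalities up to $o(n)$, and
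$$d(y)=(b+o(1))n\quad\text{for all but }o(n)\text{ vertices }y\in Y_l.\tag{3}$$
The same holds for $d'$ on $Y'_l$.

Next we show that there are $o(n^2)$ non-edges between $Y_l$ and $Y'_{l'}$, for distinct $l,l'\ne j$.

* Suppose $p\ge3$. This step is symmetric in $Q$ and $Q'$, so assume $|Q'|\ge|Q|$. Then $|Q'|\ge(3b/2-o(1))n$, so every $w\in Y'_{l'}$ has a neighbour $u'\in Q'$. By $(*)$, $w$ has $o(n)$ common non-neighbours in $X_l$ with each of its neighbours $u\in Q$. Almost all pairs $(w,u)\in Y'_{l'}\times Q$ are edges. Hence there are $o(n^3)$ triples $(w,u,y)\in Y'_{l'}\times Q\times Y_l$ with $y$ adjacent to neither $w$ nor $u$. Now (3) gives the assertion.
* Suppose $p=2$. By (3) and its analogue, $|Q|,|Q'|\ge(b-o(1))n$. So $Q$, $Q'$ and all the sets $Y_l,Y'_l$ have size $(b+o(1))n$. No triangle meets $Q$, and $Q$ is almost completely joined to $Y'_l\cup Y'_{l'}$. So there are $o(n^2)$ edges between $Y'_l$ and $Y'_{l'}$. By the degree condition, this pair accounts for all but $o(n^2)$ of the non-edges from $Y'_{l'}$ to $X_l$.

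Put $Y=Q\cup\bigcup_{l\ne j}Y_l$ and $Y'=Q'\cup\bigcup_{l\ne j}Y'_l$. We have shown that there are $o(n^2)$ non-edges between them. Along a subsequence, $|Q|/(bn)\to x\in(0,p)$. If $x$ is an integer, then $Y$ is a split.

Otherwise let $m<x<m+1$ with $m$ an integer. Delete $o(n)$ vertices so that each vertex of $Y$ or $Y'$ has $o(n)$ non-neighbours in the other set. Since $x>m$ and $p-x>p-m-1$, we can greedily choose a $K_{m+1}$ in $Y$ and a $K_{p-m}$ in $Y'$ such that:

* each has a vertex in column $j$;
* their other $p-1$ vertices lie in distinct columns;
* there is no non-edge between the two cliques.

These vertices form a diamond, a contradiction.

**Case 2: $Q'=\emptyset$.** Now $p<r\le q$, and no $K_{p+1}$ meets $X_j$.

Every vertex or edge outside column $j$ extends greedily to a $K_p$ outside column $j$. The non-neighbourhoods of this clique cover $X_j$. So each vertex outside column $j$ has $(b+o(1))n$ non-neighbours in $X_j$, and two adjacent such vertices have $o(n)$ common non-neighbours there.

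For $w\in X_j$, let $Y(w)$ be its set of non-neighbours in the row. By double counting, after deleting $o(n)$ vertices $w$, every $Y(w)$ has $(b+o(1))n$ vertices in each column $l\neq j$ and spans $o(n^2)$ edges.

Fix $w_0\in X_j$ and put $Y=Y(w_0)$. By the degree condition, there are $o(n^2)$ non-edges between $Y\cap X_l$ and $X_{l'}\setminus Y$, for distinct $l,l'\ne j$.

For $w\in X_j$, let $x_l=|Y(w)\cap Y\cap X_l|/(bn)$. Since $Y(w)$ spans $o(n^2)$ edges,
$$x_l(1-x_{l'})=o(1)\qquad\text{for distinct }l,l'\ne j.$$
There are at least two columns other than $j$. So either all $x_l=o(1)$ or all $x_l=1-o(1)$. Let $Y_j$ be the set of vertices $w$ of the second kind.

Counting the non-edges between $Y\cap X_l$ and $X_j$ gives $|Y_j|=(b+o(1))n$. A vertex of $Y_j$ has $o(n)$ non-neighbours outside $Y$, and a vertex of $X_j\setminus Y_j$ has $o(n)$ non-neighbours in $Y$. Hence $Y\cup Y_j$ is a split. ∎

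## 5. The lattice is the only remaining obstruction

**Lemma 8.** *There is $\rho>0$ such that, for every $\xi>0$, the following holds for all late terms. If $U\subseteq V^*$, $|V\setminus U|\le\rho n$ and $\operatorname{ind}(U)\in L$, then disjoint robust tiles in $U$ cover all but $\xi n$ vertices of $U$.*

*Proof.* Suppose not. Then for each integer $m$ there are $\xi_m\in(0,1)$ and infinitely many terms containing a set $U$ that violates the statement for $\rho=1/m$ and $\xi=\xi_m$.

Put $d=1/m$, take $\varepsilon\ll d,\xi_m$, and choose such a term with $n$ sufficiently large in terms of $\varepsilon$. This defines a subsequence indexed by $m$.

Apply regularity to $G[U]$, refining $\mathcal P$, and let $R$ be the reduced graph. Let $G'$ be the resulting subgraph with the exceptional set removed. As $m\to\infty$, the graph $G'$ is tidy.

Distribute the weight $|U\cap X^i_j|$ equally among the clusters in $X^i_j$. Each cluster $Z$ receives a weight $w(Z)$ with $|Z|\le w(Z)\le(1+O(\varepsilon))|Z|$. Since $\operatorname{ind}(U)\in L$,
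$$\sum_Zw(Z)\varphi(Z)=0\qquad\text{for all }\varphi\in\mathcal N.\tag{4}$$

Suppose that $w=\sum_Ky_K\sum_tc_te_{Z_t}$ with all $y_K\ge0$, where $K=(Z_1,\dots,Z_r)$ ranges over the proper cliques of $R$. Put $\xi'=\xi_m/(2q)$. From each $K$, greedily take $\lfloor(1-\xi')y_K/k\rfloor$ proper tiles, all disjoint. This is possible because at least a $\xi'/2$ fraction of every cluster stays unused. The cells of each $K$ form a pattern, because $n$ is large in terms of $\varepsilon$. So these tiles are robust. They miss at most $\xi_mn$ vertices of $U$, contrary to the choice of $U$.

Farkas' lemma therefore gives a function $g$ on clusters with $g(K)\ge0$ for all proper cliques $K$ of $R$, and with $\sum_Zw(Z)g(Z)<0$. By (4), the linear program
$$\max_{\varphi\in\mathcal N}\ \min_Z\,(g-\varphi)(Z)$$
is bounded and has a negative optimum. Subtract an optimal $\varphi$ from $g$ and rescale. Then
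$$\min g=-1,\qquad\min(g-\varphi)\le-1\quad\text{for all }\varphi\in\mathcal N.\tag{5}$$

Replace $g$ by $\min(g,1/a)$. This preserves (5) and the inequality $\sum_Zw(Z)g(Z)<0$. It also preserves $g(K)\ge0$, since a truncated entry contributes at least $1$ and the other entries together contribute at least $-1$.

Viewed as a function on $V(G')$, $g$ is now bounded and has sum at most $O(\varepsilon n)=o(n)$. Lemma 5 gives $\varphi\in\mathcal N$ with $g\ge\varphi-o(1)$ everywhere. This contradicts (5). ∎

**Lemma 9.** *If $U\subseteq V^*$, $|V\setminus U|=o(n)$ and $\operatorname{ind}(U)\in L$, then $G[U]$ has an $F$-factor.*

*Proof.* Put $m=4k^2$. Let $S\subseteq U$ be a $k$-set with a robust index vector. An *absorber* for $S$ is an $m$-set $A\subseteq U\setminus S$ such that $A$ has a factor of robust tiles and $A\cup S$ has an $F$-factor.

To construct one, choose a robust tile $T$ with the same index vector as $S$. Pair the vertices of $S$ and $T$ within cells. For each pair, choose a twin path $x_0x_1x_2x_3x_4$ with $x_0\in S$ and $x_4\in T$, and a connector $S_\ell$ for each edge $x_{\ell-1}x_\ell$. Make all choices disjoint and inside $U$.

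Let $A$ consist of $T$, the internal path vertices and the connectors. Then $A$ is tiled by the sets $S_\ell\cup\{x_\ell\}$. The set $A\cup S$ is tiled by $T$ and the sets $S_\ell\cup\{x_{\ell-1}\}$.

By Lemma 4 this gives $\Omega(n^m)$ sets $A$. Only $o(n^m)$ of them contain a non-robust proper tile. So each $S$ has at least $\alpha n^m$ absorbers, for a constant $\alpha>0$.

Select each $m$-subset of $U$ independently with probability $\gamma n^{1-m}$, where $\gamma>0$ is a small constant. By the Chernoff and Markov inequalities, with positive probability:

* $O(\gamma n)$ sets are selected;
* $O(\gamma^2n)$ pairs of them intersect;
* every $S$ has at least $\alpha\gamma n/2$ selected absorbers.

Discard the intersecting sets and the sets that absorb nothing. For small $\gamma$, every $S$ retains at least $\alpha\gamma n/4$ absorbers. Next, greedily set aside a reservoir of $\lfloor\gamma n\rfloor$ tiles of each robust index vector, disjoint from each other and from the absorbers.

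For small $\gamma$, the rest of $U$ satisfies the hypotheses of Lemma 8. Tile it with robust tiles, leaving a set $Z$ with $|Z|\le\xi n$, where $\xi\ll\alpha\gamma$.

We have $\operatorname{ind}(Z)\in L$. Using a fixed basis of $L$, write $\operatorname{ind}(Z)=\sum_z\lambda_zz$ over the robust vectors $z$, with integers $|\lambda_z|=O(|Z|)$. For each negative $\lambda_z$, add $|\lambda_z|$ reservoir tiles of index vector $z$ to $Z$. The resulting set can be partitioned into $O(\xi n)$ sets of size $k$ with robust index vectors. Absorb them using distinct absorbers. The unused absorbers and reservoir tiles have their own $F$-factors. ∎

## 6. Moving vertices between rows

Let $v\in V_j$ and $l\ne j$. Call the block $X^i_l$ *bad* for $v$ if $v$ has more than $(c_{\max I_i}-a/3)n$ non-neighbours in $X^i_l\cap V^*$. Two bad blocks in one column would contain more than $bn$ non-neighbours of $v$. So each column has at most one bad block.

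Say that $v$ is *tied* to row $i$ if all $q-1$ blocks $X^i_l$ with $l\ne j$ are bad for $v$. If $v$ is tied to no row, call it *free*. Free vertices play the role of the exceptional sets in [2].

A vertex of $V^*$ can be tied only to its own row. Move every tied vertex outside $V^*$ to the row to which it is tied. This changes $o(n)$ vertices and does not affect the preceding results. Now every vertex is free or tied to its own row.

An *$i$-tile at $v$* is a copy of $F$ that contains $v$, has its other vertices in $V^*$, and would be proper if $v$ belonged to row $i$.

**Lemma 10.** *Let $W$ be a set of $o(n)$ vertices.*

1. *If $v$ is free or tied to row $i$, then there is an $i$-tile at $v$ whose other vertices avoid $W$.*
2. *Let $v$ be tied to a full row $i'\ne i$ with $p_{i'}=1$. Let $\Lambda\subseteq V^*$ be a set of $bk$ neighbours of $v$ in one block of row $i'$. Then there is an $i$-tile at $v$ that contains $\Lambda$ and whose remaining vertices avoid $W$.*

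*Proof.* Let $v\in V_j$.

(1) Each row other than $i$ has a block that is not bad for $v$. Any two rows together have such a block in each of the $q-1\ge s-1$ columns other than $j$. By Hall's theorem, there is a shape $\pi$ with $\pi(\min I_i)=j$ that sends the last slot of every other row to a block that is not bad.

Put $v$ in slot $\min I_i$. Fill the other slots in increasing order, using neighbours of $v$ in $V^*\setminus W$. There are at least $(a-o(1))n$ choices for a slot of row $i$. The same is true for a slot of another row that is not last in that row. For the last slot of another row, there are at least $(a/3-o(1))n$ choices.

Finally, $v$ can be replaced by $(a-o(1))n$ vertices of $X^i_j\cap V^*$. So there are $\Omega(n^r)$ proper cliques in $V^*\setminus W$ in which $v$ can replace the vertex in slot $\min I_i$. Supersaturation gives a proper tile in which $v$ can replace a vertex of that class.

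(2) No block outside row $i'$ is bad for $v$. Choose a shape sending $\min I_i$ to $j$ and the slot of row $i'$ to the column of $\Lambda$. Argue as in (1), omitting the slot of row $i'$ and using only common neighbours of $\Lambda$. This excludes $o(n)$ further vertices at each step. Use $\Lambda$ as the omitted class. ∎

Define the *excess* of a block by $x^i_j=|X^i_j|-\mu_in$. The excesses are integers of size $o(n)$, and $\sum_ix^i_j=0$ for every $j$. The next lemma is our version of the star-packing step of [2].

**Lemma 11.** *Let row $i$ be full with $p_i=1$. Let $t_1,\dots,t_q=o(n)$ be integers with $0\le t_j\le\max(0,x^i_j+C/2)$. Then there are disjoint stars with $bk$ leaves each, of which $t_j$ have their centre in $X^i_j$ and their leaves in $B_j:=X^i_{j+1}\cap V^*$, for every $j$. Column indices are taken modulo $q$.*

*Proof.* Put $\gamma=b/(2q(bk+1))$. Let $J_j$ be the set of vertices of $X^i_j$ with at least $\gamma n$ neighbours in $B_j$. Reserve $\min(t_j,|J_j|)$ of them as centres. Their leaves can be chosen greedily at the end.

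It remains to find $t'_j=\max(0,t_j-|J_j|)$ stars for each $j$. Choose them one at a time, treating the columns in nondecreasing order of $t'_j$.

Suppose we are treating a column $j$ with $t'_j>0$. Each vertex of $B_j$ has at least
$$x^i_j+C-|J_j|\ge t'_j+C/2$$
neighbours in $X^i_j\setminus J_j$. At least $bn/2$ vertices of $B_j$ are unused and unreserved.

The stars chosen so far have at most $q(bk+1)t'_j$ vertices. Each of these that lies in $X^i_j\setminus J_j$ has fewer than $\gamma n$ neighbours in $B_j$. So the number of edges between the available vertices of $X^i_j$ and of $B_j$ is at least
$$(t'_j+C/2)\frac{bn}2-q(bk+1)t'_j\gamma n=\frac{Cbn}4.$$
Hence some available vertex of $X^i_j$ has at least $Cb/4\ge bk$ available neighbours in $B_j$. ∎

For rows with several slots, Lemma 7 replaces the stars.

**Lemma 12.** *Let row $i$ be full with $p_i\ge2$, and let $i'\ne i$. Let $P\subseteq X^i_j$ and $P'\subseteq X^{i'}_j$ be cells. Then, avoiding any given set of $o(n)$ vertices, there is a copy $T$ of $F$ in $V^*$ with*
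$$\operatorname{ind}(T)\equiv e_P-e_{P'}\pmod L.$$

*Proof.* Since $s\ge2$, we have $p_i<r$. Lemma 7 gives $\Omega(n^{p_i+1})$ copies of $K_{p_i+1}$ in row $i$ that have a vertex $v$ in a cell equivalent to $P$.

Put the other $p_i$ vertices in the slots of row $i$. Put a common neighbour $u\in P'$ of these $p_i$ vertices in a slot of row $i'$. Fill the remaining slots with neighbours of $v$. Each step has $\Omega(n)$ choices, because $G[V^*]$ is tidy.

Supersaturation gives $\Omega(n^{k+1})$ pairs $(v,T_0)$ in which $T_0$ is a proper tile with one class in $P'$, and $v$ is joined to all its other classes. Choose a pair that avoids the given set and has $T_0$ robust. Replace a vertex of $T_0\cap P'$ by $v$. ∎

Fix a *base cell* $P^i_j$ in each block. A *transport* is a family of nonnegative integers $y_j(i,i')=o(n)$, indexed by columns $j$, full rows $i$ and rows $i'\ne i$, such that
$$\sum_{i'}y_j(i,i')\le\max(0,x^i_j+C/2)\qquad\text{whenever }p_i=1.\tag{6}$$

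**Lemma 13.** *For every transport there is an $F$-tiling with $o(n)$ tiles whose uncovered set $U$ lies in $V^*$ and satisfies*
$$\operatorname{bl}(U)\equiv\sum_{i,j}x^i_je^i_j-\sum_{i,i',j}y_j(i,i')\,(e^i_j-e^{i'}_j)\pmod{L_0}.\tag{7}$$
*Whenever $p_i\ge2$, the tiling includes $y_j(i,i')$ tiles given by Lemma 12 for the cells $P^i_j$ and $P^{i'}_j$.*

*Proof.* In each full row with $p_i=1$, apply Lemma 11 with $t_j=\sum_{i'}y_j(i,i')$. Assign $y_j(i,i')$ of the centres in $X^i_j$ to row $i'$. One at a time, cover each centre by an $i'$-tile that avoids the other stars and the earlier tiles. Use Lemma 10(1) for a free centre and Lemma 10(2) for a tied one.

Next, use Lemma 10(1) to cover each remaining vertex outside $V^*$ by a proper tile. Finally, add the required tiles from Lemma 12.

Each tile counted by $y_j(i,i')$ has block vector congruent to $e^i_j-e^{i'}_j$ modulo $L_0$. The other tiles have block vectors in $L_0$.

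Summing over the $q$ cyclic shifts of a shape shows that $k\sum_{i,j}\mu_ie^i_j\in L_0$. Since $k\mid n$, we get $\operatorname{bl}(V)\equiv\sum_{i,j}x^i_je^i_j$. This proves (7). ∎

## 7. Proof of Proposition 3

It suffices to remove an $H$-tiling on $o(n)$ vertices so that the remaining set $U$ lies in $V^*$ and has $\operatorname{ind}(U)\in L$. In case (C) we may also discard $O(1)$ vertices. Lemma 9 then completes the tiling, contradicting the choice of the sequence.

### Case (A)

Suppose $s=1$. All excesses vanish, and the empty transport gives $\operatorname{bl}(U)\in L_0=\operatorname{bl}(L)$. Since $p_1=r\ge3$, Lemma 7(1) says that all cells of a block are equivalent. Hence $\operatorname{ind}(U)\in L$.

Now let $s\ge2$ and put $\omega=M|\mathcal P|$. In each column $j$, first choose the numbers $y_j(i,i')$ so that the blocks of positive excess send exactly their excess to fill the blocks of negative excess.

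Next consider each row $i$ with $x^i_j<\omega$. The excesses in the column sum to zero, so some $i'\ne i$ has $x^{i'}_j\ge-\omega$. If $p_i=2$, add $\omega$ to both $y_j(i,i')$ and $y_j(i',i)$.

A block in a one-slot row is affected by these additions only if its excess $x$ is at least $-\omega$. It then sends at most
$$\max(0,x)+s\omega\le x+(s+1)\omega\le x+C/2.$$
So (6) holds. The right side of (7) is zero, and every block in a row with $p_i=2$ sends at least $\omega$.

Lemma 13 now gives $U$ with $\operatorname{bl}(U)\in\operatorname{bl}(L)$. By (2) and Lemma 7(1),
$$\operatorname{ind}(U)\equiv\sum_{i:\,p_i=2}\ \sum_j\ \sum_{P\subseteq X^i_j}n_P\,(e_P-e_{P^i_j})\pmod L$$
for some integers $0\le n_P<M$.

For each cell $P\subseteq X^i_j$ in this sum, take $n_P$ of the tiles supplied by Lemma 12 for pairs of the form $(P^i_j,P^{i'}_j)$. The choice of $\omega$ ensures that there are enough. Replace each by a tile from Lemma 12 for $(P,P^{i'}_j)$, disjoint from the other tiles.

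Each replacement subtracts $e_P-e_{P^i_j}$ from $\operatorname{ind}(U)$ modulo $L$. At the end, $\operatorname{ind}(U)\in L$.

### Cases (B) and (C)

Here $a<b$. We first move too many vertices into the last row, and then correct the surplus with tiles whose small class lies in another row.

Let $E=\mathbb R^{\mathcal P}/\operatorname{span}L$. By Corollary 6, we may identify $E$ with the space of block vectors modulo $\operatorname{span}L_0$. For $i<s$, let $f^i_j\in E$ be the image of $e^s_j-e^i_j$.

The vectors $f^i_j$ span $E$. Indeed, modulo the vectors $e^s_j-e^i_j$, a block vector is determined by its column sums. The column-sum vectors of proper tiles span $\mathbb R^q$, because $a\ne b$. In particular, $E=0$ if $s=1$.

Take a pattern and a slot $t$ outside row $s$. A *rotated tile* is a copy of $F$ on this pattern with $ak$ vertices in slot $t$ and $bk$ vertices in every other slot. By supersaturation, each kind of rotated tile can be found avoiding any $o(n)$ vertices. Let $\mathcal C\subseteq E$ be the cone generated by the images of their index vectors.

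Every shape occurs in a pattern. Comparing a rotated tile with a proper tile on the same pattern therefore shows that $\mathcal C$ contains the image of $e^s_j-e^i_l$ whenever $i<s$ and $j\ne l$. Moreover,
$$(a+b)(e^s_j-e^i_j)=b(e^s_j-e^i_l)+a(e^s_l-e^i_j)+\big[(ae^s_j+be^i_l)-(ae^s_l+be^i_j)\big].$$
The bracket lies in $\operatorname{span}L_0$, since it arises by exchanging the columns of two slots. Hence every $f^i_j$ lies in $\mathcal C$.

The image of $\mathbb Z^{\mathcal P}$ in $E$ is a lattice. By Carathéodory's theorem, each lattice point $z\in\mathcal C$ is a nonnegative combination of linearly independent generators of $\mathcal C$. By Cramer's rule, the coefficients are $O(\|z\|)$, and their denominators divide a constant $N_0$. Put $N=MN_0$.

**Step 1: move vertices into row $s$.** Let $\omega=\lfloor\min(C/2,\sqrt n)\rfloor$, so that $\omega\to\infty$. Apply Lemma 13 with $y_j(i,s)=\max(0,x^i_j+\omega)$ for $i<s$, and all other values zero. By (7), the image of $\operatorname{ind}(U)$ in $E$ is
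$$\sum_{i<s}\sum_jD^i_jf^i_j,\qquad\text{where }D^i_j=\max(-x^i_j,\omega).\tag{8}$$
Each $D^i_j$ tends to infinity and is $o(n)$. Also $k$ divides $|U|$.

**Step 2: make every coordinate of $\operatorname{ind}(U)$ divisible by $N$.** In case (C), discard fewer than $N$ vertices from each cell.

In case (B), we remove $O(1)$ copies of $H$ instead. Take a pattern $(P_1,\dots,P_r)$ and a colouring of $H$ with class sizes $z_1,\dots,z_r$, in any order. There are copies of $H$ with index vector $\sum_tz_te_{P_t}$ avoiding any $o(n)$ vertices. Let $\Gamma$ be the subgroup of $(\mathbb Z/N\mathbb Z)^{\mathcal P}$ generated by these vectors.

Exchanging two colours shows that $(z_t-z_{t'})(e_{P_t}-e_{P_{t'}})\in\Gamma$. Since $\gcd(H)=1$, we get $e_P-e_{P'}\in\Gamma$ whenever $P$ and $P'$ lie in a common pattern. This relation connects all the cells:

* If $s\ge2$, then by (G) any two cells in different rows and different columns lie in a common pattern. This suffices because $q\ge3$.
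* If $s=1$, then any two vertices have $\Omega(n)$ common neighbours in a further column, because $b<1/2$. So for any two cells, along a subsequence, some cell sends $\Omega(n^2)$ edges to each of them. By (G), it lies in a pattern with each.

Thus $\Gamma$ contains every vector whose coordinate sum is divisible by $h$, and in particular it contains $\operatorname{ind}(U)$. Since $\Gamma$ is finite, $\operatorname{ind}(U)$ is congruent modulo $N$ to a sum of $O(1)$ generators. Remove disjoint copies of $H$ with these index vectors from $U$.

**Step 3: remove rotated tiles.** The vectors $f^i_j$ span $E$, so Step 2 changes the coefficients in (8) by $O(1)$. They remain positive. Hence $\operatorname{ind}(U)/N$ is an integer vector whose image lies in $\mathcal C$ and has norm $o(n)$.

By the choice of $N_0$, there are nonnegative integers $\lambda_z=o(n)$, indexed by the index vectors $z$ of rotated tiles, such that
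$$\frac{N_0}{N}\operatorname{ind}(U)-\sum_z\lambda_zz\in\mathbb Z^{\mathcal P}\cap\operatorname{span}L.$$
Multiplying by $M$ and using (2) gives
$$\operatorname{ind}(U)-\sum_zM\lambda_zz\in L.$$
Greedily remove $M\lambda_z$ rotated tiles of each index vector $z$ from $U$. The remaining set has its index vector in $L$.

This proves Proposition 3, and with it Theorems 1 and 2. ∎

## 8. Sharpness

The following constructions are standard (compare [10, 12]). Divide each column into $r$ blocks, forming $r$ rows. Join two vertices exactly when they lie in different rows and different columns. Then $\delta^*$ equals $n$ minus the largest block size, and the rows give a proper $r$-colouring of every copy of $H$.

For any $H$, give each block of the last row $\lceil\sigma n\rceil-1$ vertices, and divide the rest of each column as evenly as possible. Every copy of $H$ uses at least $\sigma h$ vertices of the last row, so there is no $H$-factor. Here $\delta^*\ge(1-1/\chi_{cr}(H))n-O(1)$.

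If $\gcd(H)\ne1$, take all blocks of size $n/r+O(1)$, with the first row exactly one vertex larger than the second. This is possible because $r\ge3$. In each copy of $H$, the numbers of vertices in these two rows differ by a multiple of $\gcd(H)$, or by zero if $\gcd(H)=\infty$. So there is no $H$-factor. Here $\delta^*\ge(1-1/r)n-O(1)$.

Together with Theorem 1, this shows that for every $H$ with $\chi(H)\ge3$, every fixed $q\ge\chi(H)$ and all admissible $n$, the partite minimum degree threshold for an $H$-factor is
$$\Big(1-\frac1{\chi^*(H)}\Big)n+O(1).$$

## References

1. A. Bush and Y. Zhao, Minimum degree thresholds for bipartite graph tiling, *J. Graph Theory* 70 (2012).
2. A. Czygrinow and L. DeBiasio, A note on bipartite graph tiling, *SIAM J. Discrete Math.* 25 (2011); arXiv:1104.2099.
3. P. Erdős and M. Simonovits, Supersaturated graphs and hypergraphs, *Combinatorica* 3 (1983).
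4. J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, *Trans. Amer. Math. Soc.* 369 (2017).
5. J. Hladký and M. Schacht, Note on bipartite graph tilings, *SIAM J. Discrete Math.* 24 (2010).
6. K. Hogenson, R. R. Martin and Y. Zhao, Tiling tripartite graphs with 3-colorable graphs: the extreme case, *Graphs Combin.* 34 (2018); arXiv:1001.1002.
7. P. Keevash and R. Mycroft, A multipartite Hajnal–Szemerédi theorem, *J. Combin. Theory Ser. B* 114 (2015).
8. J. Komlós, G. N. Sárközy and E. Szemerédi, Proof of the Alon–Yuster conjecture, *Discrete Math.* 235 (2001).
9. J. Komlós and M. Simonovits, Szemerédi's regularity lemma and its applications in graph theory, in *Combinatorics, Paul Erdős is Eighty*, Vol. 2 (1996).
10. D. Kühn and D. Osthus, The minimum degree threshold for perfect graph packings, *Combinatorica* 29 (2009).
11. A. Lo and K. Markström, $F$-factors in hypergraphs via absorption, *Graphs Combin.* 31 (2015).
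12. R. R. Martin, R. Mycroft and J. Skokan, An asymptotic multipartite Kühn–Osthus theorem, *SIAM J. Discrete Math.* 31 (2017); arXiv:1604.03002.
13. R. R. Martin and J. Skokan, Asymptotic multipartite version of the Alon–Yuster theorem, *J. Combin. Theory Ser. B* 127 (2017).
14. V. Rödl, A. Ruciński and E. Szemerédi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, *J. Combin. Theory Ser. A* 116 (2009).
15. A. Shokoufandeh and Y. Zhao, Proof of a tiling conjecture of Komlós, *Random Structures Algorithms* 23 (2003).
16. Y. Zhao, Bipartite graph tiling, *SIAM J. Discrete Math.* 23 (2009).
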